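\documentclass[10pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks[3]

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\CC{{\mathbb C}}
\newcommand\RR{{\mathbb R}}
\newcommand\ZZ{{\mathbb Z}}
\newcommand\NN{{\mathbb N}}
\newcommand\PP{{\mathbb P}}
\newcommand\M{{\mathcal M}}
\newcommand\U{{\mathcal U}}
\newcommand\Pp{{\mathsf P}}
\newcommand\Wr{\operatorname{Wr}}
\newcommand\Res{\operatorname{Res}}
\newcommand\spn{\operatorname{span}}
\newcommand\fp{\operatorname{f.p.}}

\title{Regularity and zeros for exceptional Jacobi polynomials with an arbitrary number of continuous parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

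\begin{document}
\maketitle

\begin{abstract}
We prove Dur\'an's conjecture that the weight of his exceptional Jacobi polynomials with continuous parameters is regular whenever the parameters are admissible. More precisely, we count the zeros in $(-1,1)$ of the denominator of the weight for all values of the parameters. The count comes from a formula which holds for every exceptional Jacobi operator whose parameters $\alpha,\beta$ are not negative integers, and which relates these zeros to the number of non-positive formal norms. We also prove that, when the continuous parameters range over the real projective line, Dur\'an's families exhaust, up to reflection, the exceptional Jacobi operators with nonnegative integer $\alpha,\beta$.
\end{abstract}

\section{Introduction and results}
A family of exceptional Jacobi polynomials consists of polynomial eigenfunctions of a second order differential operator with leading coefficient $x^2-1$, one for each degree outside a finite set. It is formally orthogonal with respect to a weight $(1-x)^\alpha(1+x)^\beta/\tau(x)^2$, where $\tau$ is a polynomial. The weight is called \emph{regular} when $\alpha,\beta>-1$ and $\tau$ has no zeros in $[-1,1]$. Many formal families have been constructed, and they are now classified (see \cite{Du17,Du21,GGM19,GGM21,GGM24} and the references there). Here we decide which of them are regular.

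For Wronskians of eigenfunctions of a Schr\"odinger operator with a regular potential, the absence of zeros is characterized by the theorem of Krein and Adler \cite{Ad}. Garc\'\i a-Ferrero and G\'omez-Ullate \cite{GG} counted the zeros of these Wronskians under a non-degeneracy hypothesis on common zeros. For exceptional Laguerre polynomials, regularity was characterized by Dur\'an and P\'erez \cite{DP}. In the Jacobi case, Dur\'an found explicit sign conditions, called admissibility, for the families indexed by two finite sets \cite{Du17} and for those with continuous parameters \cite{Du21}. In both papers he proved that admissibility is necessary for regularity and conjectured that it is sufficient; in \cite{Du17} he proved sufficiency under an additional hypothesis. Later, Garc\'\i a-Ferrero, G\'omez-Ullate and Milson \cite{GGM24} announced a regularity criterion in terms of the positivity of the norms. They postponed its proof, as well as the comparison of their construction with that of \cite{Du21}, and we have not found either in the literature.

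We obtain the two conjectures and the positivity criterion as the case ``no zeros'' of an exact count of zeros. Write $\NN=\{0,1,\dots\}$, $\ZZ_-=\{-1,-2,\dots\}$, $\partial=d/dx$, and
\begin{gather*}
w_{\alpha,\beta}=(1-x)^\alpha(1+x)^\beta,\qquad \lambda^{\alpha,\beta}(n)=n(n+\alpha+\beta+1),\\
L_{\alpha,\beta}=(x^2-1)\partial^2+\big((\alpha+\beta+2)x+\alpha-\beta\big)\partial,\\
T(\tau;\alpha,\beta)=L_{\alpha,\beta}+2(x^2-1)\Big(\frac{\tau'}{\tau}\Big)'+2x\frac{\tau'}{\tau}.
\end{gather*}
The degree of a rational function is that of its numerator minus that of its denominator.

\begin{definition}\label{dexc}
Let $\alpha,\beta\in\RR\setminus\ZZ_-$, and let $\tau$ be a real polynomial with $\tau(\pm1)\ne0$. An \emph{eigenfunction} of $T=T(\tau;\alpha,\beta)$ is a real rational function $f\neq0$ without poles at $\pm1$ such that $Tf=\lambda f$ for some $\lambda$, which is then called an \emph{eigenvalue}. We say that $T$ is \emph{exceptional} if it has eigenfunctions of all large degrees.
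\end{definition}

The products $\tau f$ are the exceptional polynomials. Up to a gauge transformation and an additive constant, every exceptional Jacobi operator has the form $T(\tau;\alpha,\beta)$ \cite[Section 2]{GGM24}. The \emph{formal norm} of an eigenfunction $f$ is the finite part of $\int_{-1}^1f^2w_{\alpha,\beta}\,dx$ (see Section \ref{sfp}); negative integers $\alpha,\beta$ are excluded because it is not defined for them. If $T$ is exceptional, each zero $\xi$ of $\tau$ has multiplicity $m_\xi(m_\xi+1)/2$ for some integer $m_\xi\ge1$. We set
\[
Z(\tau)=\sum_{\xi\in(-1,1),\ \tau(\xi)=0}\Big\lceil\frac{m_\xi}{2}\Big\rceil,\qquad \kappa(\alpha)=\min\{j\in\NN:\alpha+2j>-1\}.
\]
Thus $Z(\tau)$ is the number of zeros in $(-1,1)$ when these are simple, and it vanishes only when there are none.

We now describe the families of \cite{Du21}. Fix integers $a\ge b\ge1$ (they are $-\mathsf a,-\mathsf b$ in that paper), put $c=a-b$, and let $\M=\{M_0,\dots,M_{b-1}\}$ be real numbers different from $0$ and $1$. With $P_n^{\alpha,\beta}$ the Jacobi polynomials, write
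\begin{equation}\label{uq}
u_j=\Big(\frac{1-x}{2}\Big)^aP_j^{a,-b}\quad(j\in\NN),\qquad q_j=P_{b-1-j}^{-a,-b}\quad(0\le j<b).
\end{equation}
Dur\'an defines polynomials $\Pp_n$ of degree $n$ which, up to non-zero constant factors, are
\begin{equation}\label{losp}
\Pp_{b-1-j}=q_j,\quad \Pp_{a+j}=q_j+(M_j-1)u_j\quad(0\le j<b),\qquad \Pp_{a+j}=u_j\quad(j\ge b).
\end{equation}
The remaining ones, $\Pp_b,\dots,\Pp_{a-1}$, form a basis of the multiples of $(1+x)^b$ of degree less than $a$. For a finite set $F$ of positive integers with
\begin{equation}\label{cis}
\{b,\dots,a+b-1\}\subset F,
\end{equation}
let $\Omega_{\M,F}$ be the Wronskian of the $\Pp_f$, $f\in F$. The exceptional polynomials are the Wronskians obtained by adding one more $\Pp_v$, $v\notin F$. Their weight is $w_{n_F-a,n_F-b}/\Omega_{\M,F}^2$, where $n_F$ is the cardinality of $F$. It is convenient to put $M_j=1$ for $j\ge b$ and to encode $F$ by
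\begin{equation}\label{elE}
E=\{b-1-f:f\in F,\ f<b\}\cup\{f-a:f\in F,\ f\ge a+b\}.
\end{equation}
The two admissibility conditions of \cite{Du21} are then the cases $j<b$ and $j\ge b$ of
\begin{equation}\label{adm}
M_j\prod_{e\in E}(j-e)>0,\qquad j\in\NN\setminus E.
\end{equation}
Orthogonality and completeness are obtained in \cite{Du21} under the hypothesis that $\Omega_{\M,F}$ has no zeros in $[-1,1]$, and the following is left open.

\medskip
\noindent\textit{Conjecture} (\cite{Du21}). Condition \eqref{adm} implies that $\Omega_{\M,F}$ has no zeros in $[-1,1]$.
\medskip

Our results are arranged as follows.

In Section \ref{sind} we prove that every exceptional operator $T(\tau;\alpha,\beta)$ satisfies
\begin{equation}\label{index}
\#\{\text{eigenvalues with formal norm}\le0\}=Z(\tau)+\kappa(\alpha)+\kappa(\beta)
\end{equation}
(Theorem \ref{tind}). In particular, the weight is regular if and only if all the formal norms are positive. The term $\lceil m_\xi/2\rceil$ was found by Grinevich and Novikov \cite{GN}, as the number of negative squares of an indefinite inner product attached to singular periodic and rapidly decreasing potentials. Our proof carries their idea over to a space of rational functions, on which the spectral decomposition is purely algebraic.

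In Section \ref{scont} we write the Wronskians of \cite{Du21} in terms of Gram determinants and compute the formal norms. The outcome (Theorem \ref{tmain}) is that $\Omega_{\M,F}(\pm1)\ne0$ and
\begin{equation}\label{count}
Z(\Omega_{\M,F})=\#\Big\{j\in\NN\setminus E:M_j\prod_{e\in E}(j-e)<0\Big\}.
\end{equation}
This proves the Conjecture, so that admissibility alone gives orthogonality and completeness. We also allow the values $M_j=0,1,\infty$. As a by-product, the exceptional Legendre polynomials of \cite{GGM21} belong to these families, a fact for which \cite{Du21} had computational evidence.

In Section \ref{stwo} we give the corresponding count for the families of \cite{Du17}, which proves the conjecture of that paper (Theorem \ref{ttwo}).

In Section \ref{sconv} we show that nothing is lost by assuming \eqref{cis}. Up to the reflection $x\to-x$, every exceptional operator with $\alpha,\beta\in\NN$ is one of those of Section \ref{scont} (Theorem \ref{tconv}). Hence the admissible families are all the regular ones with integer parameters.

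\section{Preliminaries}
We write $\PP$ for the real polynomials and $\PP_n$ for those of degree at most $n$, with $\PP_{-1}=\{0\}$. For a finite dimensional space $V$ of functions, $\Wr(V)$ is the Wronskian of a basis, and $A_Vy=\Wr(V,y)/\Wr(V)$ is the monic differential operator with kernel $V$. We shall use the classical identity
\begin{equation}\label{wr}
\Wr(V,y_1,\dots,y_n)=\Wr(V)\Wr(A_Vy_1,\dots,A_Vy_n).
\end{equation}

\subsection{The operator $T(\tau;\alpha,\beta)$}\label{sop}
The next three identities are checked by direct computation. They hold for all real $\alpha,\beta$ and all $\tau$ with $\tau'/\tau$ rational. We abbreviate $T=T(\tau;\alpha,\beta)$ and $w=w_{\alpha,\beta}$. First,
\begin{equation}\label{green}
w\,(gTf-fTg)=-\big((1-x^2)w\,(f'g-fg')\big)'.
\end{equation}
Second, for real $i,k$,
\begin{equation}\label{gauge}
w_{i,k}^{-1}\,T\big(w_{i(i+\alpha),k(k+\beta)}\tau;\alpha,\beta\big)\,w_{i,k}=T(\tau;\alpha+2i,\beta+2k)+\lambda^{\alpha,\beta}(i+k).
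\end{equation}
Third, suppose that $T\varphi=\mu\varphi$ with $\varphi'/\varphi$ rational. Put $A=\partial-\varphi'/\varphi$ and $A^\dagger g=-(w\varphi)^{-1}((1-x^2)w\varphi g)'$. Then we have the Darboux factorizations
\begin{equation}\label{darb}
A^\dagger A=T-\mu,\qquad AA^\dagger=T(\tau\varphi;\alpha+1,\beta+1)+\alpha+\beta+2-\mu.
\end{equation}
If $V\subset\PP$ is an $n$-dimensional space invariant under $L_{\alpha,\beta}$, we can apply \eqref{darb} along an invariant flag of $V$. This gives Crum's formula
\begin{equation}\label{crum}
A_VL_{\alpha,\beta}=\big(T(\Wr(V);\alpha+n,\beta+n)+\lambda^{\alpha,\beta}(n)\big)A_V.
\end{equation}

Now let $\tau,\alpha,\beta$ be as in Definition \ref{dexc}. The equation $Tf=\lambda f$ has exponents $0,-\alpha$ at $1$ and $0,-\beta$ at $-1$. Hence a non-zero solution analytic at $1$ does not vanish there, and likewise at $-1$. In particular, two solutions analytic at $1$ are proportional, and each eigenvalue has only one eigenfunction up to a factor.

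At a zero $\xi\in\CC$ of $\tau$ of multiplicity $\rho$,
\begin{equation}\label{loc}
T\big((x-\xi)^n+\cdots\big)=(\xi^2-1)\big(n(n-1)-2\rho\big)(x-\xi)^{n-2}+\cdots.
\end{equation}
A meromorphic solution therefore has an order $n$ with $n(n-1)=2\rho$, so $n\ge-\rho$. Thus every eigenfunction lies in $\tau^{-1}\PP$.

Finally, the zero order coefficient of $T$ vanishes at $\infty$. So if $f$ is rational of degree $k$, then
\begin{equation}\label{tri}
\deg\big(Tf-\lambda^{\alpha,\beta}(k)f\big)<k.
\end{equation}

\subsection{Finite parts}\label{sfp}
Let $h$ be meromorphic near $(-1,1)$ and real on the real line, with all its residues in $(-1,1)$ equal to zero. Suppose that near $\pm1$ it is $(1\mp x)^{\gamma_\pm}$ times an analytic function, with $\gamma_\pm\notin\ZZ_-$. A meromorphic primitive of $h$ is then, near $\pm1$, a constant $C_\pm$ plus $(1\mp x)^{\gamma_\pm+1}$ times an analytic function. We define
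\[
\fp\int_{-1}^1h\,dx=C_+-C_-.
\]
This is the usual integral when $h$ is integrable. We write $\langle f,g\rangle=\fp\int_{-1}^1fg\,w_{\alpha,\beta}\,dx$. The formal norm of $f$ is $\langle f,f\rangle$; it agrees with the one used in \cite{GGM24}.

\subsection{Jacobi polynomials with negative integer parameters}\label{sneg}
Let $L=L_{-a,-b}$ and $V_0=(1+x)^b\PP_{c-1}$. The polynomials $u_j$ and $q_j$ in \eqref{uq} have degrees $a+j$ and $b-1-j$. Hence, together with a basis of $V_0$, they form a basis of $\PP$. By \eqref{gauge} and the symmetry $\lambda^{-a,-b}(n)=\lambda^{-a,-b}(a+b-1-n)$, the space $V_0$ is invariant under $L$, and both $u_j$ and $q_j$ solve $Ly=\lambda^{-a,-b}(a+j)y$.

For $j<b$ we have $u_j(-1)=q_j(-1)=\binom{b-1}{j}$. The exponents of $L$ at $-1$ are $0$ and $b$, so
\begin{equation}\label{div}
(1+x)^b\ \text{ divides }\ u_j-q_j,\qquad 0\le j<b.
\end{equation}

The description of the $\Pp_n$ in the Introduction follows from their definition in \cite{Du21} and from \cite[(4.22.2)]{Sz}. For $a\le n<a+b$ it is the definition. For $n<b$ and for $n\ge a+b$ one has $\Pp_n=P_n^{-a,-b}$, and in the second case this is a non-zero multiple of $u_{n-a}$. For $b\le n<a$, the polynomial $\Pp_n$ has degree $n$ and is a combination of the $P_k^{\alpha,-b}$, $b\le k<a$, and their derivatives with respect to $\alpha$, at $\alpha=-a$. All of these are divisible by $(1+x)^b$.

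\section{Zeros of $\tau$ and signs of the formal norms}\label{sind}
In this section $T=T(\tau;\alpha,\beta)$ is exceptional and $w=w_{\alpha,\beta}$.

\subsection{An invariant space of rational functions}
For a zero $\xi\in\CC$ of $\tau$ of multiplicity $\rho$, let $\U_\xi$ be the space of formal Laurent series $f$ at $\xi$ such that $T^jf$ has order at least $-\rho$ for all $j\ge0$. Define
\[
\U=\{f\in\tau^{-1}\PP:\ f\in\U_\xi\text{ for every zero $\xi$ of $\tau$}\}.
\]
This space is invariant under $T$ and contains all the eigenfunctions. The local structure described in the next lemma is essentially known (see \cite{DG,GGM19}, and \cite{HHV} for the Hermite case). We include a short proof.

\begin{lemma}\label{lloc}
\begin{enumerate}
\item There is an integer $m\ge1$ with $\rho=m(m+1)/2$. The orders of the non-zero elements of $\U_\xi$ are $-m,-m+2,\dots,m-2$ and all the integers $n\ge m$. Every series of order at least $m$ is in $\U_\xi$.
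\item If $\xi\in(-1,1)$ and $f,g\in\U_\xi$, then $\Res_\xi fgw=0$.
\item $\U$ contains $\tau\PP$ and has codimension $\deg\tau$ in $\tau^{-1}\PP$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $S$ be the set of orders. The complex span of the eigenfunctions has finite codimension in $\tau^{-1}\CC[x]$. So it meets non-trivially the span of any large enough set of functions $(x-\xi)^k/\tau$, and hence $S$ contains all large integers. By \eqref{loc}, if $n\in S$ and $n(n-1)\ne2\rho$, then $n-2\in S$. Since $S$ is bounded below, the descent in steps of two from any $n\in S$ must stop at a root of $n(n-1)=2\rho$. The roots are therefore integers $-m$ and $m+1$. They have opposite parity, so $S=(-m+2\NN)\cup(m+1+2\NN)$. The space $\U_\xi$ is closed in the $(x-\xi)$-adic topology and has elements of every order $n\ge m$. So it contains all the series of order at least $m$. This proves part 1.

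By \eqref{loc}, $T^j(x-\xi)^m$ has order $m-2j$ for $0\le j\le m$. Hence $\U_\xi$ is spanned by the series $T^jh$ with $h$ of order at least $m$. By \eqref{green}, $\Res_\xi(T^jh)gw=\Res_\xi h(T^jg)w$, and this is zero because $T^jg$ has order at least $-m$. This proves part 2.

By part 1, membership of $\U_\xi$ imposes $\rho$ independent conditions on a finite jet at $\xi$ of an element of $\tau^{-1}\CC[x]$. The elements of $\tau\PP$ satisfy them, since $\rho\ge m$. Jets at different points can be prescribed independently, and the whole set of conditions is invariant under complex conjugation. Part 3 follows.
\end{proof}

So $\langle\cdot,\cdot\rangle$ is a real symmetric bilinear form on $\U$. By \eqref{green}, $T$ is symmetric with respect to it.

\subsection{The counting formula}
\begin{theorem}\label{tind}
Let $T(\tau;\alpha,\beta)$ be exceptional, with $\alpha,\beta\in\RR\setminus\ZZ_-$. The number of eigenvalues whose eigenfunction $f$ satisfies $\langle f,f\rangle\le0$ is $Z(\tau)+\kappa(\alpha)+\kappa(\beta)$.
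\end{theorem}

\begin{proof}
Put $N=Z(\tau)+\kappa(\alpha)+\kappa(\beta)$. We compute in two ways the largest dimension $N_-$ of a subspace of $\U$ on which the form is negative definite.

\medskip\noindent\textit{Step 1. $N_-\le N$.}
Let $\U_+=\U\cap L^2(w)$. It consists of the $f\in\U$ which have no poles in $(-1,1)$ and vanish to order at least $\kappa(\alpha)$ at $1$ and at least $\kappa(\beta)$ at $-1$. By Lemma \ref{lloc}, exactly $\lceil m_\xi/2\rceil$ negative orders occur in $\U_\xi$. Since jets at different points are independent, $\U_+$ has codimension $N$ in $\U$. The form is positive definite on $\U_+$, so $N_-\le N$.

\medskip\noindent\textit{Step 2. The form is non-degenerate and $N_-\ge N$.}
Let $Q=(1-x^2)^k\tau$, with $k$ so large that $Q\PP\subset\U_+$ and $fQw$ is integrable for all $f\in\U$. Write $\|\cdot\|$ for the norm of $L^2(w)$.

Suppose that $f\in\U$ and that $g\mapsto\langle f,g\rangle$ is bounded on $Q\PP$ for this norm. By the Riesz theorem there is $h\in L^2(w)$ with $\int_{-1}^1(f-h)Qpw\,dx=0$ for all $p\in\PP$. The function $(f-h)Qw$ is integrable and all its moments vanish. So $f=h$ almost everywhere, and $f\in\U_+$. If the functional is zero we can take $h=0$, so the form is non-degenerate.

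Now let $f_1,\dots,f_N$ be a basis of a complement of $\U_+$ in $\U$, and consider the convex symmetric set
\[
\big\{(\langle f_1,g\rangle,\dots,\langle f_N,g\rangle):g\in Q\PP,\ \|g\|\le1\big\}\subset\RR^N.
\]
By the previous paragraph, no non-zero linear functional is bounded on it. Hence it is all of $\RR^N$. Given $C>0$, choose $g_j\in Q\PP$ with $\|g_j\|\le1$ and $\langle f_i,g_j\rangle=-C\delta_{ij}$. Then
\[
\langle f_i+g_i,f_j+g_j\rangle=\langle f_i,f_j\rangle-2C\delta_{ij}+\langle g_i,g_j\rangle,\qquad|\langle g_i,g_j\rangle|\le1.
\]
This matrix is negative definite for large $C$. So $N_-\ge N$.

\medskip\noindent\textit{Step 3. The spectral decomposition.}
By \eqref{tri}, $T$ is triangular in a basis of $\U$ ordered by degree, with diagonal entry $\lambda^{\alpha,\beta}(k)$ in degree $k$. Hence $\U$ is the direct sum of the generalized eigenspaces of $T$. Each has dimension one or two, because $\lambda^{\alpha,\beta}$ is quadratic. They are mutually orthogonal, so the form is non-degenerate on each of them. Each contains only one eigenfunction $f$, up to a factor.

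If the dimension is one, then $\langle f,f\rangle\ne0$, and the space contributes $1$ or $0$ to $N_-$ according to whether this number is negative or positive. If the dimension is two, then $f=(T-\lambda)g$ for some $g\in\U$, and $\langle f,f\rangle=\langle g,(T-\lambda)f\rangle=0$. A non-degenerate plane with an isotropic vector has signature $(1,1)$, so it contributes $1$. Thus $N_-$ is the number of eigenvalues with $\langle f,f\rangle\le0$.
\end{proof}

\begin{corollary}\label{creg}
All the formal norms are positive if and only if $\alpha,\beta>-1$ and $\tau$ has no zeros in $[-1,1]$. In that case the exceptional polynomials $\tau f$ form a complete orthogonal system in $L^2(w/\tau^2)$.
\end{corollary}

\begin{proof}
The equivalence is the case $N=0$ of the theorem. In that case Step 3 shows that the eigenfunctions span $\U$. This space contains $\tau\PP$, which is dense in $L^2(w)$.
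\end{proof}

\subsection{The effect of a Darboux transformation}
To apply Theorem \ref{tind} we need all the eigenfunctions of the operator, together with their norms.

\begin{lemma}\label{lstep}
Let $\varepsilon\in\{0,1\}$, and let $\varphi=(1+x)^{-\varepsilon\beta}\varphi_0$ solve $T\varphi=\mu\varphi$, where $\varphi_0$ is a real rational function without zeros or poles at $\pm1$. Assume that $\langle\varphi,\varphi\rangle\ne0$ if $\varepsilon=0$, and that $\beta\ne0$ if $\varepsilon=1$. Put $B=(1+x)^\varepsilon(\partial-\varphi'/\varphi)$.

Then $\hat T=T(\tau\varphi_0;\alpha+1,\beta+1-2\varepsilon)$ is exceptional. Its eigenfunctions are exactly the $Bf$, where $f$ is an eigenfunction of $T$ with eigenvalue $\lambda\ne\mu$. The eigenvalues are shifted by a common constant, and the formal norm of $Bf$ is $(\lambda-\mu)\langle f,f\rangle$. If $\varepsilon=1$, then $\mu$ is not an eigenvalue of $T$.
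\end{lemma}

\begin{proof}
By \eqref{loc}, $\tau\varphi_0$ is a polynomial. Put $B^\dagger=A^\dagger(1+x)^{-\varepsilon}$. The coefficients of $B$ and $B^\dagger$ are rational and have no poles at $\pm1$. By \eqref{darb} and \eqref{gauge}, $B^\dagger B=T-\mu$, and $BB^\dagger$ is $\hat T$ plus a constant. So $B$ and $B^\dagger$ give bijections between the eigenfunctions of $T$ with $\lambda\ne\mu$ and those of $\hat T$ with $BB^\dagger g\ne0$. For $f$ of large degree, $\deg Bf=\deg f-1+\varepsilon$. Hence $\hat T$ is exceptional.

With $\hat w=w_{\alpha+1,\beta+1-2\varepsilon}$ we have
\begin{equation}\label{adj}
(Bf)g\,\hat w-f(B^\dagger g)\,w=\big((1-x)(1+x)^{1-\varepsilon}w\,fg\big)'.
\end{equation}
The right hand side has finite part zero when $f,g$ are rational without poles at $\pm1$. Taking $g=Bf$ gives the formula for the norm.

Suppose that $g$ is an eigenfunction of $\hat T$ with $BB^\dagger g=0$. The kernel of $B^\dagger$ behaves like $(1-x)^{-\alpha-1}$ at $1$, so it does not contain $g$. Hence $B^\dagger g$ is a non-zero multiple of $\varphi$. If $\varepsilon=1$ this is impossible, since $\varphi$ is not analytic at $-1$. If $\varepsilon=0$, then \eqref{adj} with $f=\varphi$ gives $\langle\varphi,\varphi\rangle=0$, which was excluded.

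Finally, an eigenfunction of $T$ with eigenvalue $\mu$ is proportional to $\varphi$, since both are analytic at $1$. This cannot happen when $\varepsilon=1$.
\end{proof}

\section{The families with an arbitrary number of continuous parameters}\label{scont}
We enlarge the range of the parameters as follows.

\begin{definition}\label{dfam}
Let $a\ge b\ge1$ be integers, $c=a-b$, and let $E\subset\NN$ be a finite set with $n_E$ elements. Let $M_j\in\RR\cup\{\infty\}$, with $M_j=1$ if $j\ge b$ or $j\in E$. Put $(d_j,t_j)=(1,M_j-1)$ if $M_j\ne\infty$, and $(d_j,t_j)=(0,1)$ if $M_j=\infty$. Define
\[
V_\M=V_0\oplus\spn\{d_jq_j+t_ju_j:0\le j<b\},\qquad V_{\M,E}=V_\M\oplus\spn\{u_e:e\in E\}.
\]
Let $r$ and $s$ be the number of indices $j$ with $M_j=\infty$ and $M_j=0$, respectively. Let $J=\{j\in\NN\setminus E:M_j\ne0,\infty\}$, and
\begin{align*}
\tau_{\M,E}&=\frac{\Wr(V_{\M,E})}{(1-x)^{r(r+n_E)}(1+x)^{s(s+c+n_E)}},\\
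P_{\M,E;j}&=\frac{\Wr(V_{\M,E},u_j)}{(1-x)^{r(r+n_E+1)}(1+x)^{s(s+c+n_E+1)}},\qquad j\in J.
\end{align*}
We say that $\M$ and $E$ are \emph{admissible} if $M_j\prod_{e\in E}(j-e)>0$ for all $j\in J$.
\end{definition}

For the families of \cite{Du21}, take $E$ as in \eqref{elE}. If $j\in E$ and $j<b$, then $\Pp_{b-1-j}$ and $\Pp_{a+j}$ span the same plane as $q_j$ and $u_j$, so we may reset $M_j=1$. By \eqref{losp}, $V_{\M,E}$ is then the span of the $\Pp_f$, $f\in F$, and $r=s=0$. Up to non-zero constants, $\tau_{\M,E}=\Omega_{\M,F}$ and the $P_{\M,E;j}$ are Dur\'an's exceptional polynomials. (For $j<b$ with $j\notin E$, use that $q_j\equiv(1-M_j)u_j$ modulo $V_\M$.) Moreover, $n_E=n_F-a$.

\subsection{A Gram determinant}
Let $p_j$ be the orthonormal polynomials for the weight $(1+x)^c$ on $[-1,1]$, and set
\[
G_{jk}(x)=\int_x^1p_j(z)p_k(z)(1+z)^c\,dz.
\]
Since $\partial^aL_{-a,-b}=(L_{0,c}+\lambda^{-a,-b}(a))\partial^a$ and $u_j$ has degree $a+j$, we have $u_j^{(a)}=\gamma_jp_j$ with $\gamma_j\ne0$.

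With indices running over $0,\dots,b-1$, let $G$ be the matrix $(G_{ik})$, let $\mathbf d,\mathbf t$ be the diagonal matrices with entries $d_i,t_i$, and let $\mathbf p$ be the column $(p_k)$. For $j\in\NN$, let $G_j$ be the row $(G_{jk})_k$. Define
\[
\Delta=\det(\mathbf d+\mathbf tG),\qquad K=(\mathbf d+\mathbf tG)^{-1}\mathbf t,\qquad \pi_j=p_j-G_jK\mathbf p.
\]
Determinants of this kind are familiar from the double commutation method \cite{GT}, and they are the basis of the constructions in \cite{GGM21,GGM24}. The next lemma links them to Dur\'an's Wronskians.

\begin{lemma}\label{lgram}
$\Wr(V_\M)$ is a non-zero constant multiple of $\Delta$, and $A_{V_\M}u_j=\gamma_j\pi_j$ for all $j\in\NN$.
\end{lemma}

\begin{proof}
We have $\PP_{a-1}=\spn\{q_0,\dots,q_{b-1}\}\oplus V_0$. For a polynomial $y(z)$, let $C_x(y)\in\RR^b$ be the row of coordinates along the $q_k$ of its Taylor polynomial of degree $a-1$ at the point $x$.

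The derivative with respect to $x$ of this Taylor polynomial is $y^{(a)}(x)(z-x)^{a-1}/(a-1)!$. Expand $(z-x)^{a-1}$ in powers of $1+z$. The powers from the $b$-th on lie in $V_0$, and the coefficients of the others lie in $(1+x)^c\PP_{b-1}$. Hence there are $R_k\in\PP_{b-1}$, independent of $y$, such that
\[
\frac{d}{dx}C_x(y)_k=y^{(a)}(x)R_k(x)(1+x)^c.
\]
Now $C_1(u_j)=0$ for all $j$, and \eqref{div} gives $C_{-1}(u_j)_k=\delta_{jk}$ for $j<b$. Therefore $\gamma_j\int_{-1}^1p_jR_k(1+x)^c\,dx=-\delta_{jk}$ for $j,k<b$. That is, $R_k=-p_k/\gamma_k$. It follows that
\[
C_x(u_j)_k=\gamma_j\gamma_k^{-1}G_{jk}(x),\qquad j\in\NN,\quad 0\le k<b.
\]
So the rows $C_x(y_i)$, where $y_i=d_iq_i+t_iu_i$, form the matrix $\Gamma(\mathbf d+\mathbf tG)\Gamma^{-1}$ with $\Gamma=\operatorname{diag}(\gamma_i)$.

Up to a fixed non-zero constant, the Wronskian at $x$ of $a$ polynomials is the determinant of their Taylor polynomials at $x$ in a fixed basis of $\PP_{a-1}$. The elements of $V_0$ are their own Taylor polynomials, so the first assertion follows.

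Fix $x$ with $\Delta(x)\ne0$. Let $v=v_0+\sum_i\eta_iy_i$, with $v_0\in V_0$, be the element of $V_\M$ with the same Taylor polynomial at $x$ as $u_j$. Then $\eta\Gamma=\gamma_jG_j(\mathbf d+\mathbf tG)^{-1}$ at $x$, and
\[
A_{V_\M}u_j(x)=(u_j-v)^{(a)}(x)=\gamma_jp_j(x)-\eta\Gamma\mathbf t\mathbf p(x)=\gamma_j\pi_j(x).\qedhere
\]
\end{proof}

\subsection{Norms, zeros and orthogonality}
We first treat the case $E=\emptyset$.

\begin{lemma}\label{lbase}
We have $\Delta=(1-x)^{r^2}(1+x)^{s(s+c)}\tau_0$, where $\tau_0$ is a polynomial with $\tau_0(\pm1)\ne0$. The operator $T_0=T(\tau_0;2r,c+2s)$ is exceptional. Up to factors, its eigenfunctions are exactly the $\tilde\pi_j=\pi_j/w_{r,s}$ with $M_j\ne0,\infty$. The eigenvalue of $\tilde\pi_j$ is $\lambda^{0,c}(j)$ plus a constant independent of $j$, and its formal norm is $1/M_j$.
\end{lemma}

\begin{proof}
\textit{Step 1. The endpoints.}
Let $G^-=I-G$. It is the Gram matrix of the $p_i$ on $[-1,x]$, so it is positive definite for $x>-1$ and tends to $0$ as $x\to-1$. We have $\mathbf d+\mathbf tG=(\mathbf d+\mathbf t)-\mathbf tG^-$. Split the indices into those with $M_i=0$ (block $0$) and the others (block $1$). The rows in block $0$ are rows of $G^-$. Hence
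\[
\Delta=\det G^-_{00}\,\det\big((\mathbf d+\mathbf t)_{11}-\mathbf t_{11}S\big),\qquad S=G^-_{11}-G^-_{10}(G^-_{00})^{-1}G^-_{01}.
\]
The Schur complement satisfies $0\le S\le G^-_{11}$, so $S\to0$ as $x\to-1$. The same argument applies at $1$, with $G$ and the block $G_{\infty\infty}$ of indices with $M_i=\infty$. We get
\begin{equation}\label{asy}
\Delta\sim\det G^-_{00}\prod_{M_i\ne0,\infty}M_i\quad(x\to-1),\qquad \Delta\sim\det G_{\infty\infty}\quad(x\to1).
\end{equation}
Repeated use of Lemma \ref{lstep} with $\varepsilon=0$, starting from $L_{0,c}$, shows that a Wronskian of distinct $p_i$ does not vanish at $\pm1$. So the span of the $p_i$ with $M_i=0$ has a basis vanishing at $-1$ to the orders $0,\dots,s-1$. The Cauchy determinant $\det(1/(i+k+c+1))_{0\le i,k<s}$ is not zero, so $\det G_{00}^-$ vanishes at $-1$ to order exactly $s(s+c)$. Similarly, $\det G_{\infty\infty}$ vanishes at $1$ to order exactly $r^2$. This proves the first assertion.

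\medskip\noindent\textit{Step 2. The norms.}
Let $M_j\ne0,\infty$, and put $H_j=G_{jj}-G_jKG_j^{\,T}$. The matrix $K$ is symmetric, $G'=-(1+x)^c\mathbf p\mathbf p^T$ and $K'=-KG'K$. Hence
\[
H_j'=-\pi_j^2(1+x)^c.
\]
Enlarging the matrices by indices with $M_i=1$ changes none of $\Delta$, $\pi_j$, $H_j$, and Step 1 applies to the larger matrices. So we may assume that $j$ is one of the matrix indices. Since $G-GKG=G(\mathbf d+\mathbf tG)^{-1}\mathbf d$ and $d_j=1$, we have $H_j=\Delta^{-1}\partial\Delta/\partial M_j$. The determinant $\Delta$ is affine in $M_j$, so
\[
H_j=\frac{\Delta|_{M_j=2}-\Delta|_{M_j=1}}{\Delta}.
\]
By \eqref{asy}, $H_j(-1)=1/M_j$ and $H_j(1)=0$. Thus the rational function $\pi_j^2(1+x)^c=\tilde\pi_j^2w_{2r,c+2s}$ has no poles at $\pm1$, and the finite part of its integral is $1/M_j$. In particular $\pi_j\ne0$.

The space $V_\M$ is invariant under $L_{-a,-b}$. By \eqref{crum} and Lemma \ref{lgram}, $T(\Delta;0,c)\pi_j=\lambda^{0,c}(j)\pi_j$. By \eqref{gauge}, $\tilde\pi_j$ satisfies the corresponding equation for $T_0$. Its order is $0$ or $-2r$ at $1$, and $0$ or $-c-2s$ at $-1$. A negative order would give a pole of $\tilde\pi_j^2w_{2r,c+2s}$. So $\tilde\pi_j$ is an eigenfunction of $T_0$.

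\medskip\noindent\textit{Step 3. There are no other eigenfunctions.}
Choose a basis of $\PP$ with one polynomial of each degree which contains a basis of $V_\M$. If a basis element $y\notin V_\M$ has degree $k$, then $\Wr(V_\M,y)$ has degree $\deg\Delta+k-a$. Hence $\{\Wr(V_\M,y):y\in\PP\}$ has codimension $\deg\Delta$ in $\PP$.

Modulo $V_\M$, a basis of $\PP$ is given by the $u_j$ with $M_j\ne\infty$ and the $q_j$ with $M_j=\infty$. So the polynomials
\[
\Delta\pi_j=(1-x)^{r^2+r}(1+x)^{s(s+c)+s}\,\tau_0\tilde\pi_j,\qquad M_j\ne0,\infty,
\]
span a subspace of codimension $\deg\Delta+r+s$. Therefore the $\tau_0\tilde\pi_j$ span a subspace of $\PP$ of codimension $\deg\tau_0$. They have distinct degrees by \eqref{tri}, so $T_0$ is exceptional. By part 3 of Lemma \ref{lloc}, the $\tilde\pi_j$ span the space $\U$ of $T_0$, which contains every eigenfunction.
\end{proof}

\begin{theorem}\label{tmain}
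With the notation of Definition \ref{dfam}, put $\alpha=n_E+2r$ and $\beta=n_E+c+2s$.
\begin{enumerate}
\item $\tau_{\M,E}$ is a polynomial which does not vanish at $\pm1$, and $T(\tau_{\M,E};\alpha,\beta)$ is exceptional. Up to factors, its eigenfunctions are exactly the $P_{\M,E;j}/\tau_{\M,E}$, $j\in J$. Their formal norms are
\[
\frac{\gamma_j^2}{M_j}\prod_{e\in E}(j-e)(j+e+c+1).
\]
\item $Z(\tau_{\M,E})=\#\{j\in J:M_j\prod_{e\in E}(j-e)<0\}$.
\item $\tau_{\M,E}$ has no zeros in $[-1,1]$ if and only if $\M$ and $E$ are admissible. In that case the polynomials $P_{\M,E;j}$, $j\in J$, are orthogonal and complete with respect to $w_{\alpha,\beta}/\tau_{\M,E}^2$.
\end{enumerate}
In particular, \eqref{count} and the Conjecture hold.
\end{theorem}

\begin{proof}
Apply Lemma \ref{lstep} with $\varepsilon=0$ repeatedly, starting from $T_0$ and taking as $\varphi$ the successive images of the $\tilde\pi_e$, $e\in E$. This is allowed because their eigenvalues are distinct and their formal norms are not zero. We arrive at the exceptional operator $T(\tau_0\Wr(W);\alpha,\beta)$, where $W=\spn\{\tilde\pi_e:e\in E\}$. Its eigenfunctions are the $A_W\tilde\pi_j$, $j\in J$, with formal norms
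\[
M_j^{-1}\prod_{e\in E}\big(\lambda^{0,c}(j)-\lambda^{0,c}(e)\big)=M_j^{-1}\prod_{e\in E}(j-e)(j+e+c+1).
\]
By \eqref{wr} and Lemma \ref{lgram}, $\tau_0\Wr(W)$ is a non-zero multiple of $\tau_{\M,E}$, and $P_{\M,E;j}/\tau_{\M,E}=\gamma_jA_W\tilde\pi_j$. This proves part 1. Since $\kappa(\alpha)=\kappa(\beta)=0$, parts 2 and 3 follow from Theorem \ref{tind} and Corollary \ref{creg}.
\end{proof}

\begin{remark}
Up to a constant, $P_{\M,E;j}$ is the polynomial $\tau$ associated to $E\cup\{j\}$. So part 2 also counts the zeros of the exceptional polynomials:
\[
Z(P_{\M,E;j})=\#\Big\{i\in J:M_i(i-j)\prod_{e\in E}(i-e)<0\Big\}.
\]
In the admissible case this is the number of $i\in J$ with $i<j$.
\end{remark}

\begin{remark}
The exceptional Legendre polynomials of \cite{GGM21} are the polynomial eigenfunctions of $\tau\,T(\tau;0,0)\,\tau^{-1}$ for
\[
\tau=\det\Big(\delta_{jk}+\theta_k\int_{-1}^xP_j^{0,0}P_k^{0,0}\,dz\Big)_{j,k\in X},
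\]
where $X\subset\NN$ is finite and the $\theta_k$ are real. Take $a=b>\max X$ and $E=\emptyset$. Put $M_j=(2j+1)/(2j+1+2\theta_j)$ for $j\in X$, and $M_j=1$ otherwise. Since $G+G^-=I$, we have $\Delta=\tau\prod_{j\in X}M_j$ whenever these $M_j$ are finite, that is, whenever $\tau(1)\ne0$. By Theorem \ref{tmain}, the exceptional Legendre polynomials are then the $P_{\M,\emptyset;j}$, up to constants. For $X$ with one element, this is the relation between the parameters that was found by computer in \cite{Du21}.
\end{remark}

\section{The families associated to a pair of finite sets}\label{stwo}
Let $F_1,F_2$ be finite sets of positive integers with $k_1$ and $k_2$ elements, and let $\alpha,\beta,\alpha+\beta\notin\ZZ_-$. Up to sign, the denominator of the weight in \cite{Du17} is the square of
\[
\Omega=(1+x)^{k_2(\beta+k_1)}\Wr\big(P_f^{\alpha,\beta},\,f\in F_1;\ \varphi_f,\,f\in F_2\big),\qquad\varphi_f=(1+x)^{-\beta}P_f^{\alpha,-\beta}.
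\]
We assume that
\begin{equation}\label{nondeg}
\beta\notin\{0,1,\dots,f\},\qquad f+f'+\alpha-\beta+1\ne0,\qquad f,f'\in F_2,\quad f\ne f',
\end{equation}
the first condition being required for every $f\in F_2$. If it fails, $\varphi_f$ degenerates to a multiple of $P_{f-\beta}^{\alpha,\beta}$. If the second fails, $\varphi_f$ and $\varphi_{f'}$ are proportional and $\Omega=0$.

Admissibility in \cite{Du17} means that $\mathcal A(n)\ge0$ for all $n\in\NN$, where
\begin{align*}
\mathcal A(n)={}&\prod_{f\in F_1}(n-f)(n+f+\alpha+\beta+1)\prod_{f\in F_2}(n+\beta-f)(n+f+\alpha+1)\\
&\times\frac{\Gamma(n+\alpha+1)\Gamma(n+\beta+1)}{(2n+\alpha+\beta+1)\Gamma(n+\alpha+\beta+1)}.
\end{align*}

\begin{theorem}\label{ttwo}
Under these assumptions, $\Omega(\pm1)\ne0$ and
\[
Z(\Omega)+\kappa(\alpha+k_1+k_2)+\kappa(\beta+k_1-k_2)=\#\{n\in\NN:\mathcal A(n)<0\}.
\]
In particular, admissibility holds if and only if $\alpha+k_1+k_2>-1$, $\beta+k_1-k_2>-1$ and $\Omega$ has no zeros in $[-1,1]$.
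\end{theorem}

\begin{proof}
The eigenfunctions of $L_{\alpha,\beta}=T(1;\alpha,\beta)$ are the $P_n^{\alpha,\beta}$, and their eigenvalues are distinct. By analytic continuation in $\alpha,\beta$, the formal norm of $P_n^{\alpha,\beta}$ is $2^{\alpha+\beta+1}/n!$ times the last factor of $\mathcal A(n)$, which is not zero. By \eqref{gauge}, $L_{\alpha,\beta}\varphi_f=\lambda^{\alpha,\beta}(f-\beta)\varphi_f$. By \eqref{nondeg}, these eigenvalues are distinct and $P_f^{\alpha,-\beta}(\pm1)\ne0$.

We first apply Lemma \ref{lstep} $k_2$ times with $\varepsilon=1$, using the successive images of the $\varphi_f$. The values $\beta,\beta-1,\dots,\beta-k_2+1$ are not zero, by \eqref{nondeg}. We must check that the images keep the form required by the lemma. Let $\varphi=(1+x)^{-\beta}\varphi_0$ and $\psi=(1+x)^{-\beta}\psi_0$ have that form, with different eigenvalues. Then
\[
B\psi=(1+x)^{-(\beta-1)}\hat\psi_0,\qquad\hat\psi_0=\psi_0'-\psi_0\varphi_0'/\varphi_0\ne0,
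\]
and $\hat\psi_0$ has no poles at $\pm1$. It does not vanish at $1$, by Section \ref{sop}. If it vanished at $-1$, then $B\psi$ would have the other exponent, $0$, at $-1$, and it would be an eigenfunction of $\hat T$. The eigenvalue of $\psi$ would then be an eigenvalue of $T$. This contradicts the last assertion of Lemma \ref{lstep}, applied to $\psi$.

We next apply the lemma $k_1$ times with $\varepsilon=0$, using the images of the $P_f^{\alpha,\beta}$, $f\in F_1$, whose formal norms are not zero. By \eqref{wr}, the resulting exceptional operator is $T(\Omega;\alpha+k_1+k_2,\beta+k_1-k_2)$. Its eigenfunctions are indexed by $n\in\NN\setminus F_1$, and their formal norms are $2^{\alpha+\beta+1}\mathcal A(n)/n!\ne0$. Now apply Theorem \ref{tind}.
\end{proof}

\section{The assumption $\{b,\dots,a+b-1\}\subset F$}\label{sconv}
Dur\'an \cite{Du21} suggested that sets $F$ which violate \eqref{cis} give no new orthogonal families. We prove more: the operators of Theorem \ref{tmain} are all the exceptional operators with $\alpha,\beta\in\NN$. These operators were classified in other terms in \cite{GGM24}; we do not use that classification.

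That an exceptional operator is intertwined with a classical one was proved in \cite{GGM19}. We need to know the parameters of the classical operator, so we give a direct proof. It is modelled on the formulas of Berest and Chalykh for intertwining operators (see \cite{CFV}).

\begin{lemma}\label{lint}
Let $T=T(\tau;\alpha,\beta)$ be exceptional, with $\alpha,\beta>-1$. There is a differential operator $B\ne0$ with real rational coefficients such that $TB=BL_{\alpha,\beta}$.
\end{lemma}

\begin{proof}
Write $L=L_{\alpha,\beta}$, $\lambda=\lambda^{\alpha,\beta}$, $P_n=P_n^{\alpha,\beta}$, $Q=\tau^2$ and $d=\deg Q$. For large $k$, let $f_k$ be the eigenfunction of $T$ of degree $k$.

Let $n$ be large. The space $\U'=\{g\in\U:\deg g<n-d\}$ is then a sum of generalized eigenspaces of $T$. So the form is non-degenerate on $\U'$, and $\U'$ is orthogonal to $f_k$ for $k\ge n-d$. For $g\in\U'$, the product $Qg$ is a polynomial of degree less than $n$, so $\langle QP_n,g\rangle=0$. Since $QP_n\in\U$ has degree $n+d$, we obtain
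\[
QP_n\in\spn\{f_k:|k-n|\le d\}.
\]
For a differential operator $X$, put $\delta X=TX-XL$ and
\[
\Phi_j(X)=\delta^2X-2j^2(TX+XL)+j^2\big(j^2-(\alpha+\beta+1)^2\big)X.
\]
Then $\Phi_j(X)P_n=(T-\lambda(n+j))(T-\lambda(n-j))XP_n$. Hence $B=\Phi_1\cdots\Phi_d(Q)$ maps $P_n$ to a multiple of $f_n$ for all large $n$. It follows that $TB=BL$.

In the variable $\theta$ with $x=\cos\theta$, both $T$ and $L$ begin with $-\partial_\theta^2$ and have the same first order term. If $X=X_0\partial_\theta^k+\cdots$, then $\delta X=-2X_0'\partial_\theta^{k+1}+\cdots$ and $\Phi_j(X)=4(X_0''+j^2X_0)\partial_\theta^{k+2}+\cdots$. Now $Q(\cos\theta)$ is a cosine polynomial of degree $d$. So the coefficient of $\partial_\theta^{2d}$ in $B$ is $4^d(d!)^2$ times its mean value, which is positive. Thus $B\ne0$.
\end{proof}

\begin{theorem}\label{tconv}
Let $T=T(\tau;\alpha,\beta)$ be exceptional, with $\alpha,\beta\in\NN$. After changing $x$ to $-x$ if necessary, there are $a,b,\M,E$ as in Definition \ref{dfam}, with $c\in\{0,1\}$, such that $\tau$ is a constant multiple of $\tau_{\M,E}$, $\alpha=n_E+2r$ and $\beta=n_E+c+2s$.

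Consequently, up to reflection, the exceptional Jacobi polynomials with a regular weight and $\alpha,\beta\in\NN$ are exactly the families $(P_{\M,E;j})_{j\in J}$ with $\M$ and $E$ admissible.
\end{theorem}

\begin{proof}
\textit{Step 1. Intertwiners.}
For all real parameters, \eqref{darb} and \eqref{gauge} give
\begin{align}
\partial L_{\alpha,\beta}&=(L_{\alpha+1,\beta+1}+\alpha+\beta+2)\partial,\notag\\
((1+x)\partial+\beta)L_{\alpha,\beta}&=L_{\alpha+1,\beta-1}((1+x)\partial+\beta),\notag\\
((1-x)\partial-\alpha)L_{\alpha,\beta}&=L_{\alpha-1,\beta+1}((1-x)\partial-\alpha).\label{shift}
\end{align}
Choose $c\in\{0,1\}$ with the parity of $\alpha+\beta$, any $b\ge1$, and $a=b+c$. Put $L=L_{-a,-b}$. By these identities and Lemma \ref{lint}, there is a differential operator $B\ne0$ with real rational coefficients such that $(T+\gamma)B=BL$ for a real constant $\gamma$. We call such a $B$ an intertwiner. Its kernel $V$, a complex space of germs at a generic point of $(-1,1)$, is invariant under $L$, under complex conjugation and under analytic continuation along loops.

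Call $B$ \emph{reduced} if $\dim(V\cap\ker(L-\lambda))\le1$ for all $\lambda\in\CC$. If this fails for some $\lambda$, then $B=B_1(L-\lambda)$, and the real or the imaginary part of $B_1$ is an intertwiner of lower order. So we may take $B$ reduced.

\medskip\noindent\textit{Step 2. The eigenvalues of $L$ on $V$.}
Let $\varphi\in V$ be an eigenvector of $L$. Since $B$ is reduced, continuation along a loop multiplies $\varphi$ by a constant. The exponents of $L$ at $\pm1$ are nonnegative integers, so the local monodromies are unipotent and this constant is $1$. All the singularities of $L$ are regular, so $\varphi$ is a polynomial. Its eigenvalue is $\lambda^{-a,-b}(\deg\varphi)$.

Now replace $(a,b)$ by $(a+N,b+N)$ and $B$ by $B\partial^N$. The eigenvalues of the new $L$ on the new kernel are $\lambda^{-a-N,-b-N}(n)$, with $n<N$ or $n=N+\deg\varphi$ for one of the previous $\varphi$. For large $N$, all these $n$ are less than $a+b+2N$. Cancelling factors $L-\lambda$ on the right creates no new eigenvalues.

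We may therefore assume that $B$ is reduced and that the eigenvalues of $L$ on $V$ are among the $\lambda^{-a,-b}(n)$, $0\le n<a+b$. Each eigenvector in $V$ then lies in one of the planes $\Pi_j=\spn\{q_j,u_j\}$, $0\le j<b$, or else $c=1$ and it is a multiple of $(1+x)^b$.

\medskip\noindent\textit{Step 3. $L$ is diagonalizable on $V$.}
Otherwise there are an eigenvector $\varphi\in V$ and $\psi\in V$ with $(L-\lambda)\psi=\varphi$. Continuation along a loop adds to $\psi$ an element of $V\cap\ker(L-\lambda)=\CC\varphi$. So $(1-x^2)w(\psi'\varphi-\psi\varphi')$ is single valued, where $w=w_{-a,-b}$. By \eqref{green} its derivative is $-\varphi^2w$. Hence $\varphi^2w$ has residue zero at both $1$ and $-1$.

The bilinear form $\Res_1fgw$ is non-degenerate on $\PP_{a-1}$, and $L$ is symmetric for it by \eqref{green}. Since $c\le1$, the eigenvalues of $L$ on $\PP_{a-1}$ are simple. The eigenvectors are the $q_j$ and, if $c=1$, also $(1+x)^b$. They form an orthogonal basis, so none of them is isotropic. This excludes $\varphi=(1+x)^b$.

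If $\varphi=\eta q_j+\zeta u_j$, then $\Res_1\varphi^2w=\eta^2\Res_1q_j^2w$, so $\eta=0$. By \eqref{div}, and because $q_j^2w$ has degree at most $-2$,
\[
\Res_{-1}u_j^2w=\Res_{-1}q_j^2w=-\Res_1q_j^2w\ne0.
\]
So $\zeta=0$ as well, a contradiction.

\medskip\noindent\textit{Step 4. The kernel can be taken to be $V_{\M,E}$.}
We have shown that $V$ is spanned by at most one real line in each $\Pi_j$, and possibly by $(1+x)^b$ when $c=1$.

Suppose that $c=1$ and $(1+x)^b\notin V$. The operator $C=(1-x)\partial+b$ satisfies $CL_{-b,-b-1}=LC$ by \eqref{shift}, and its kernel is spanned by $(1-x)^b$. It maps the solution space of $L_{-b,-b-1}$ for the eigenvalue of $\Pi_j$ bijectively onto $\Pi_j$. So $\ker BC$ is spanned by $(1-x)^b$ and by at most one real line in each of these solution spaces. Replacing $B$ by $BC$ and $x$ by $-x$, we may assume in all cases that $V_0\subset V$.

If $V$ contains a line of $\Pi_j$, this line is spanned by $d_jq_j+t_ju_j$ for some $M_j\in\RR\cup\{\infty\}$. Let $E$ be the set of the remaining indices $j<b$. Multiply $B$ on the right by $\prod_{j\in E}(L-\lambda^{-a,-b}(a+j))$. This adds the planes $\Pi_j$, $j\in E$, to the kernel, which becomes the complexification of $V_{\M,E}$.

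\medskip\noindent\textit{Step 5. Comparison of the operators.}
Now $B$ is a rational function times $A_{V_{\M,E}}$. Put $\alpha'=n_E+2r$ and $\beta'=n_E+c+2s$. By \eqref{crum} and \eqref{gauge}, there is a rational function $g$ such that $T$ and $g\,T(\tau_{\M,E};\alpha',\beta')\,g^{-1}$ differ by a constant. The first order coefficients show that $g$ is a multiple of $w_{i,k}$, with $\alpha'=\alpha+2i$ and $\beta'=\beta+2k$. By \eqref{gauge} again, $T(\tau;\alpha,\beta)$ differs by a constant from
\[
T\big(w_{i(i+\alpha),k(k+\beta)}\tau_{\M,E};\alpha,\beta\big).
\]
The poles of the zero order coefficient at $\pm1$ give $i(i+\alpha)=k(k+\beta)=0$. Since $\alpha,\alpha',\beta,\beta'\ge0$, this forces $i=k=0$. The double poles at the other points show that $\tau$ and $\tau_{\M,E}$ have the same zeros with the same multiplicities.

The last assertion of the theorem now follows from Theorem \ref{tmain}.
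\end{proof}

\bigskip
\noindent\textit{Mathematics Subject Classification: 42C05, 33C45, 34B24, 47B50}

\noindent\textit{Key words and phrases}: Exceptional orthogonal polynomials. Jacobi polynomials. Zeros of Wronskians. Darboux transformations. Indefinite inner products.

\begin{thebibliography}{99}

\bibitem{Ad} V.E. Adler, A modification of Crum's method, Theoret. and Math. Phys. 101 (1994), 1381--1386.

\bibitem{CFV} O.A. Chalykh, M.V. Feigin and A.P. Veselov, Multidimensional Baker--Akhiezer functions and Huygens' principle, Comm. Math. Phys. 206 (1999), 533--566.

\bibitem{DG} J.J. Duistermaat and F.A. Gr\"unbaum, Differential equations in the spectral parameter, Comm. Math. Phys. 103 (1986), 177--240.

\bibitem{Du17} A.J. Dur\'an, Exceptional Hahn and Jacobi orthogonal polynomials, J. Approx. Theory 214 (2017), 9--48.

\bibitem{Du21} A.J. Dur\'an, Exceptional Hahn and Jacobi polynomials with an arbitrary number of continuous parameters, arXiv:2104.01354.

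\bibitem{DP} A.J. Dur\'an and M. P\'erez, Admissibility condition for exceptional Laguerre polynomials, J. Math. Anal. Appl. 424 (2015), 1042--1053.

\bibitem{GG} M.A. Garc\'\i a-Ferrero and D. G\'omez-Ullate, Oscillation theorems for the Wronskian of an arbitrary sequence of eigenfunctions of Schr\"odinger's equation, arXiv:1408.0883.

\bibitem{GGM19} M.A. Garc\'\i a-Ferrero, D. G\'omez-Ullate and R. Milson, A Bochner type characterization theorem for exceptional orthogonal polynomials, J. Math. Anal. Appl. 472 (2019), 584--626.

\bibitem{GGM21} M.A. Garc\'\i a-Ferrero, D. G\'omez-Ullate and R. Milson, Exceptional Legendre polynomials and confluent Darboux transformations, arXiv:2008.02822.

\bibitem{GGM24} M.A. Garc\'\i a-Ferrero, D. G\'omez-Ullate and R. Milson, Classification of exceptional Jacobi polynomials, arXiv:2409.02656.

\bibitem{GT} F. Gesztesy and G. Teschl, On the double commutation method, Proc. Amer. Math. Soc. 124 (1996), 1831--1840.

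\bibitem{GN} P.G. Grinevich and S.P. Novikov, Singular soliton operators and indefinite metrics, arXiv:1103.2505.

\bibitem{HHV} W.A. Haese-Hill, M.A. Halln\"as and A.P. Veselov, Complex exceptional orthogonal polynomials and quasi-invariance, arXiv:1509.07008.

\bibitem{Sz} G. Szeg\H{o}, Orthogonal Polynomials, fourth edition, Amer. Math. Soc., Providence, 1975.

\end{thebibliography}
\end{document}
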